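\documentclass[doublecol]{epl2}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}

\title{Event-chain Monte Carlo for many-particle interactions
without critical slowing down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Many-particle event chains without critical slowing down}
\institute{}

\abstract{We construct lifting rules with provably fast relaxation for
event-chain Monte Carlo with three- and many-particle interactions.
The rule of Harland, Michel, Kampmann and Kierfeld guarantees global
balance but no rate of convergence. We supplement it with
nearest-neighbor lifts that cancel the instantaneous virial stress, at
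constant cost per event. For a lattice of $N$ particles in $d\ge3$
dimensions with a uniformly convex elastic energy of finite range, all
bounded observables then decorrelate within $O(N\ln N)$ events, and
within $O(N\ln^2N)$ events for $d=2$. The dynamic exponent is thus
$z=0$. We prove three further results:
i) a non-local variant needs only $O(N)$ events for $d\ge3$, which is
optimal, and allows interactions of any order and range;
ii) there are solids with many-particle interactions for which the
original rule has $z\ge1$ at every mean chain length;
iii) for weakly bent semiflexible polymers and membranes the variant
has exactly $z=2$, against $z\ge4$ for local Metropolis sampling.}

\begin{document}
\maketitle

\section{Introduction}

Local Monte Carlo (MC) algorithms become slow when a system has soft
long-wavelength modes. To decorrelate an elastic solid of $N$ particles
and linear size $L$, the Metropolis algorithm needs of order $NL^z$
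moves with a dynamic exponent $z\ge2$. Cluster \cite{SW,Wolff} and
multigrid \cite{GS} methods reduce such critical slowing down by
updating many degrees of freedom at once. The event-chain (EC)
algorithm keeps the moves local and gives up detailed balance instead.
One particle advances until an interaction stops it, and the motion is
then passed on, or lifted, to another particle. The method was
introduced for hard spheres \cite{BKW} and extended to pair potentials
in refs.~\cite{PdW,MKK}.

Harland, Michel, Kampmann and Kierfeld \cite{HMKK} found lifting
probabilities for arbitrary $\mathcal N$-particle interactions. Other
solutions of their balance equations \cite{FQMK} and schemes that change
the direction of motion \cite{MDS,HMK} followed. Global balance says
nothing about speed, however, and what is known about $z$ for event
chains is mostly numerical. Lei and Krauth \cite{LK} observed $z=0$ for
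the harmonic lattice and supported it by a scaling argument. Under
pressure, the label of the moving particle drifts through the system
\cite{MKK}, which slows the algorithm down. Factor fields tuned to the
pressure remove this drift \cite{LKM,MK,GRF}. On the rigorous side, there
are proofs of ergodicity \cite{MGM} and rates for related piecewise
deterministic samplers \cite{ADNR,LW}. Closest to our work, Eberle and
L\"orler \cite{EL} proved that the relaxation time of the harmonic ring
with suitable restarts lies between orders $N^{3/2}$ and $N^2$, so that
$z\le1$. To our knowledge, $z=0$ has not been proved for any EC
algorithm on an elastic lattice, not even a harmonic one.

In this paper we obtain $z=0$ for anharmonic many-particle interactions
in all dimensions $d\ge2$. We first introduce two lifting rules, one
local and one non-local, and derive a general bound on the relaxation
time. We apply it to the non-local rule for solids with arbitrary
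interactions, and deduce from this the main result for the local rule.
We then show that the gain over the rule of ref.~\cite{HMKK} can be a
factor $L$, up to logarithms. The last application is to semiflexible
polymers and membranes. All results are analytical.

\section{Lifting rates}

We consider $N=L^d$ particles labeled by the sites $i$ of a periodic
hypercubic lattice, with displacements $x_{ia}$ in $m$ directions $a$,
and put $n=mN$. The energy $E(x)$, in units of $k_BT$, is smooth and
invariant under uniform displacements. We identify configurations that
differ by such a displacement. We write $f=\nabla E$, $H=\nabla^2E$,
and $\langle\cdot\rangle$ for the Boltzmann average.

On a bond $e=(i,i+\mu)$ we define the difference
$(Dy)_e=(D_\mu y)_i=y_{i+\mu}-y_i$ and the average
$(By)_e=(y_i+y_{i+\mu})/2$. The lattice Laplacian is $\Lambda=D^TD$, its
pseudoinverse is $G$, and $P=G\Lambda$ subtracts the spatial mean. These
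matrices act on each direction $a$ separately. The smallest positive
eigenvalue of $\Lambda$ is $\lambda_1=4\sin^2(\pi/L)$. The diagonal entry
$G_0$ of $G$ is of order $L$ for $d=1$, $\ln L$ for $d=2$, and $1$ for
$d\ge3$.

By a {\it solid} we mean an energy with
\begin{equation}
c_-\Lambda\le H(x)\le c_+\Lambda
\label{eq:solid}
\end{equation}
for all $x$, with fixed $c_\pm>0$. It has {\it finite range} if
$E=\sum_ME_M$, where the factors $E_M$ are the lattice translates of
finitely many fixed functions of finitely many particles. Each factor is
smooth, is invariant under uniform displacements, and has bounded second
derivatives. Individual factors need not be convex. Throughout, $L$ is
large, and $C,c$ are positive constants that may change from line to
line. They depend on the model and on the parameter $\epsilon$ below,
but not on $L$ or on the chain length.

The lifting variable $(i,a)$ selects the coordinate $x_{ia}$ that
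increases at unit speed, so that time $t$ equals total displacement. The
motion is lifted from $i$ to $k$ at a rate $\phi_{ik}(x)$. Lifts keep the
direction $a$, and we suppress this index where possible. At rate
$1/\ell$ the chain ends and $(i,a)$ is redrawn uniformly. Chain lengths
are thus exponential with mean $\ell$. The global balance condition reads
\begin{equation}
\sum_kJ_{ik}=f_i,\qquad J_{ik}=\phi_{ik}-\phi_{ki}.
\label{eq:balance}
\end{equation}
With $f_{i,M}=\partial_iE_M$ and $[y]^+=\max(0,y)$, the solution of
ref.~\cite{HMKK} is
\begin{equation}
\phi^0_{ik}=\sum_{M\ni i,k}
\frac{[f_{i,M}]^+\,[-f_{k,M}]^+}{\sum_{l\in M}[f_{l,M}]^+},
\label{eq:old}
\end{equation}
where $0/0=0$. Averaged over the sites, these lifts transport the label
$i$ with the velocity
\begin{align}
W_\mu(x)&=\frac1N\sum_{i,k}\phi^0_{ik}\,(k-i)_\mu\nonumber\\
&=-\frac1N\sum_M\sum_{i\in M}(i-i_M)_\mu\,f_{i,M},
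\label{eq:virial}
\end{align}
where $i_M$ is any site of $M$. This is the virial stress of the current
configuration. Our local rule cancels it in every configuration,
\begin{equation}
\phi_{ik}=\phi^0_{ik}+\sum_{\mu,\pm}
\big(\epsilon+[\mp W_\mu(x)]^+\big)\,\delta_{k,i\pm\mu}.
\label{eq:new}
\end{equation}
Here $\epsilon>0$ is any fixed rate of unbiased hops, which were also
considered in ref.~\cite{EL}. The added current is uniform in space, so
eq.~\eqref{eq:balance} still holds. Unlike a factor field, $W$ requires no
prior knowledge of the pressure.

The algorithm remains rejection-free. After a move, $W$ is updated from
the factors that contain the moved particle. We will see that the rates
are Lipschitz in $x$ and have bounded averages. Lifting times can
therefore be drawn exactly by thinning, and in equilibrium the expected
numbers of lifts and of factor evaluations per unit time are $O(1)$.

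Our non-local rule needs no factorization. It uses the electrical current
$j=-DGf$ that the sources $f_i$ drive through a lattice of unit
resistors. On each bond $e=(i,i+\mu)$ we set
\begin{equation}
\phi^\el_{i,i+\mu}=\epsilon+[j_e]^+,\qquad
\phi^\el_{i+\mu,i}=\epsilon+[-j_e]^+.
\label{eq:el}
\end{equation}
These rates satisfy eq.~\eqref{eq:balance} because $-D^Tj=f$.

Let $\Ex$ denote the equilibrium expectation, in which $(i,a)$ is uniform
and independent of $x$. For a complex observable $g(x,i,a)$, let $T_tg$ be
its expectation at time $t$ as a function of the initial state. We
measure relaxation by the non-increasing function
\begin{equation}
\Delta(t)=\sup_{|g|\le1}\big(\Ex|T_tg-\Ex g|^2\big)^{1/2}.
\end{equation}
It bounds all equilibrium time correlations of observables of modulus at
most one. For an initial density $\rho$ relative to equilibrium, the total
variation distance at time $t$ is at most $(\Ex\rho^2)^{1/2}\Delta(t)$.

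We can now state our main result. {\it For every finite-range solid in
$d\ge2$ and every $q>0$ there is a constant $C_q$ such that the rule
\eqref{eq:new} with $L^2\le\ell\le N$ satisfies, for all $t\ge0$,}
\begin{equation}
\Delta(t)\le\ee^{2-t/\tau}+N^{-q},\qquad \tau=C_q\,NG_0\ln N.
\label{eq:main}
\end{equation}
The next three sections contain the proof.

\section{Relaxation time}

In this section the rates are any locally Lipschitz solution of
eq.~\eqref{eq:balance}. We regard an observable as a vector field with
components $g_{ia}(x)$ and use the scalar product
$(g,h)=\langle g^\dagger h\rangle=n\,\Ex[\bar gh]$ with norm $\|\cdot\|$.
Single bars denote Euclidean (for matrices, Frobenius) norms at fixed $x$.
A function of $x$ alone is a field with $n$ equal components. We split
$g=g_0+g_\perp$, where $g_0$ is the mean of the components. The generator
is $\cL=\cA+\cS$ with
\begin{align}
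(\cA g)_i&=\partial_ig_i+\tfrac12\textstyle\sum_kJ_{ik}(g_k-g_i),
\label{eq:A}\\
(\cS g)_i&=\tfrac12\textstyle\sum_k(\phi_{ik}+\phi_{ki})(g_k-g_i)
-g_{\perp,i}/\ell.\nonumber
\end{align}
The adjoint of $\partial_i$ is $f_i-\partial_i$, so $\cA$ is antisymmetric
by eq.~\eqref{eq:balance}. The part $\cS$ is symmetric, with the Dirichlet
form $\cE(g)=-(g,\cS g)$ given by
\begin{equation*}
\cE(g)=\tfrac14\sum_{a,i,k}
\big\langle(\phi_{ik}+\phi_{ki})|g_k-g_i|^2\big\rangle
+\|g_\perp\|^2/\ell .
\end{equation*}
If all nearest-neighbor rates are at least $\epsilon$, then
\begin{equation}
\cE(g)\ge\epsilon\|Dg\|^2+\|g_\perp\|^2/\ell .
\label{eq:Elower}
\end{equation}

These formulas hold for compactly supported Lipschitz fields, which
suffices. The speed is finite, so the rates stay bounded over finite
times, and expanding $T_t$ in the number of lifts shows that it preserves
this class. Since $\Ex[\cL g]=0$ on the class, equilibrium is stationary
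and $T_t$ is a contraction semigroup on $L^2$. The class is dense and
invariant, and hence a core for $\cL$.

We compare $\cL$ with overdamped Langevin dynamics, whose generator is
$-\nabla^*\nabla$, where $\nabla^*b=f\cdot b-\trc\nabla b$. Let $\lambda>0$
be a lower bound on its spectral gap, and put $K=\nabla^*\nabla/n$. For a
smooth compactly supported function $u(x)$ we write
\begin{equation*}
v=\nabla u,\quad U=\nabla^2u,\quad
Q=\langle|\nabla^*v|^2\rangle=n\|Ku\|^2 .
\end{equation*}
Then $\cL u=v$, $\cL^*u=-v$ and $\|v\|^2=(u,Ku)$. Invariance under uniform
displacements gives $Pv=v$ and $UP=U$. Suppose that a constant $R$
satisfies
\begin{equation}
|(\cL^*v,g_\perp)|^2\le R\,Q\,\cE(g)
\label{eq:R}
\end{equation}
for all $u$ and $g$. Conditions of this type are familiar from
hypocoercivity theory \cite{DMS,BFLS,EL,Loerler}. We turn
eq.~\eqref{eq:R} into a decay rate by bounding the resolvent.

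Take $g$ in the core, subtract $\Ex g$, and let $h=(\cL-\ii\omega)g$ with
$\omega$ real. Then $\cE(g)=-\mathrm{Re}\,(g,h)\le\|g\|\|h\|$. Testing $h$
against $u$ and $v$ gives
\begin{gather}
(u,h)=-(v,g_\perp)-\ii\omega(u,g_0),
\label{eq:test1}\\
\big|(v,h)-(Ku,g_0)+\ii\omega(v,g_\perp)\big|
\le\sqrt{nR\,\cE(g)}\,\|Ku\|.
\label{eq:test2}
\end{gather}
Both relations extend to all $u$ in the domain of $K$, because $K$ is
essentially self-adjoint on smooth compactly supported functions
\cite{BGL}.

We split $g_0=g_<+g_>$ into its spectral parts with $K\le\omega^2$ and
$K>\omega^2$. The first vanishes unless $\omega^2\ge\lambda/n$. In
eq.~\eqref{eq:test1} we choose $u=g_<$, for which
$\|v\|\le|\omega|\|g_<\|$. In eq.~\eqref{eq:test2} we choose
$u=K^{-1}g_>$, for which
$\|v\|\le\|g_>\|/\max(|\omega|,\sqrt{\lambda/n})$. This yields
\begin{align*}
\|g_<\|&\le\sqrt{n/\lambda}\,\|h\|+\|g_\perp\|,\\
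\|g_>\|&\le\sqrt{n/\lambda}\,\|h\|+\|g_\perp\|+\sqrt{nR\,\cE(g)}.
\end{align*}
With $\|g_\perp\|^2\le\ell\,\cE(g)$ we obtain
\begin{equation*}
\|g\|\le2\sqrt{n/\lambda}\,\|h\|
+\big(\sqrt{nR}+3\sqrt\ell\big)\sqrt{\|g\|\|h\|},
\end{equation*}
and therefore $\|g\|\le\tau\|h\|$ with
\begin{equation}
\tau=4\sqrt{n/\lambda}+2nR+18\ell .
\label{eq:tau}
\end{equation}
A theorem of Wei \cite{Wei} states that a contraction semigroup on a
Hilbert space has norm at most $\ee^{\pi/2-t/\tau}$ if its generator obeys
$\|g\|\le\tau\|(\cL-\ii\omega)g\|$ on its domain for all real $\omega$.
Applied to observables of mean zero, it gives
\begin{equation}
\|T_tg-\Ex g\|\le\ee^{2-t/\tau}\|g-\Ex g\|
\label{eq:decay}
\end{equation}
for all square-integrable $g$. It remains to bound $R$.

\section{Solid with arbitrary interactions}

We first treat the electrical rule \eqref{eq:el}, assuming only
eq.~\eqref{eq:solid}. All operators are real, so we may take $u$ and $g$
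real. The difficulty is that $\cE(g)$ controls $g_\perp$ only weakly at
long wavelengths. Bounding $Pg$ by $\lambda_1^{-1/2}|Dg|$ would cost a
factor $L^2$ in $R$. We will instead estimate each spatial mode
separately, which replaces $1/\lambda_1$ by the mode average $G_0$. The
calculation is a non-Gaussian, finite-volume relative of the estimates for
self-repelling walks in ref.~\cite{HTV}.

Two integrations by parts give the Bochner identity
\begin{equation}
\langle(\nabla^*b)^2\rangle
=\big\langle b\cdot Hb+\trc[(\nabla b)^2]\big\rangle
\label{eq:bochner}
\end{equation}
for any smooth compactly supported field $b$. The trace is at most
$|\nabla b|^2$. For $b=v$ we find
\begin{equation}
\|U\|^2+c_-\|Dv\|^2\le Q .
\label{eq:apriori}
\end{equation}
In particular $\|v\|^2\le CL^2Q$, and we may take $\lambda=c_-\lambda_1$.

Let $\eta$ be a vector that does not depend on $x$, and let $[\eta]$ be the
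diagonal matrix with these entries. Collecting the two terms of
eq.~\eqref{eq:A} that belong to each bond gives
\begin{equation*}
\eta\cdot\cA v=\trc([\eta]U)+j\cdot[B\eta]Dv=\trc([\eta]U)-f\cdot b,
\end{equation*}
where $b=GD^T[B\eta]Dv$. The lattice product rule
\begin{equation}
D[\eta]=[B\eta]D+[D\eta]B
\label{eq:product}
\end{equation}
shows that $b=P[\eta]v-GD^T[D\eta]Bv$, so that
\begin{equation}
\nabla b=P[\eta]U-GD^T[D\eta]BU .
\label{eq:gradb}
\end{equation}
We insert $f\cdot b=\nabla^*b+\trc\nabla b$. Because $UP=U$, the term
$\trc([\eta]U)$ cancels, and we are left with the key identity
\begin{equation}
\eta\cdot\cA v=\theta\cdot D\eta-\nabla^*b,\qquad
\theta_e=(BUGD^T)_{ee}.
\label{eq:key}
\end{equation}

Two matrices on the bonds control the right-hand side. The first,
$Z=DGD^T$, is an orthogonal projection. The second, $Y=DG^2D^T$, is
positive semidefinite with trace $nG_0$, so $Y_{ee}=G_0/d$ by symmetry.
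Since $|By|^2\le d|y|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\theta|^2\le(G_0/d)\,|BU|^2\le G_0|U|^2 .
\label{eq:theta}
\end{equation}

Now let $\eta_s$ be an orthogonal basis of real eigenvectors of $\Lambda$
in the range of $P$, normalized by $|D\eta_s|=1$, and let $b_s$ be the
corresponding fields. Then $\sum_s\eta_s\eta_s^T=G$. From
$Db_s=Z[B\eta_s]Dv$ and $(BGB^T)_{ee}\le G_0$ we get
\begin{equation}
\sum_sb_s\cdot Hb_s\le c_+\sum_s|[B\eta_s]Dv|^2\le c_+G_0|Dv|^2 .
\label{eq:bHb}
\end{equation}
The two terms of eq.~\eqref{eq:gradb} obey
\begin{align*}
\sum_s|P[\eta_s]U|^2&\le G_0|U|^2,\\
\sum_s|GD^T[D\eta_s]BU|^2&=\trc\big((BU)^T(Y\circ Z)BU\big)\\
&\le G_0|U|^2,
\end{align*}
where $\circ$ is the entrywise product. The last step uses the Schur
product theorem: $Y\circ(1-Z)$ is positive semidefinite, with $1$ the
identity matrix, and hence $Y\circ Z\le G_0/d$. With
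eqs.~\eqref{eq:bochner} and \eqref{eq:apriori} we arrive at
\begin{equation}
\sum_s\langle(\nabla^*b_s)^2\rangle\le CG_0Q .
\label{eq:modes}
\end{equation}

The $m$ remaining modes are the indicators $\eta_a$ of the directions $a$.
For these, $D\eta_a=0$ and $b=[\eta_a]v$, and eq.~\eqref{eq:bochner} gives
$\langle(\nabla^*b)^2\rangle\le CQ$. At each $x$ we expand
$g_\perp=\sum_s\gamma_s\eta_s+\sum_a\gamma_a\eta_a$, where
$\sum_s\gamma_s^2=|Dg|^2$ and $\sum_a\gamma_a^2\le|g_\perp|^2/N$. Identity
\eqref{eq:key} holds pointwise in $x$, so we may multiply it by these
coefficients and sum. Equations \eqref{eq:theta} and \eqref{eq:modes} then
give
\begin{equation}
|(\cA v,g_\perp)|^2\le CQ\,\big(G_0\|Dg\|^2+\|g_\perp\|^2/N\big).
\label{eq:Abound}
\end{equation}

The symmetric part satisfies $|(\cS v,g_\perp)|^2\le\cE(v)\cE(g)$ with
\begin{equation*}
\cE(v)=\sum_e\big\langle(\epsilon+|j_e|/2)(Dv)_e^2\big\rangle
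+\|v\|^2/\ell .
\end{equation*}
To handle the unbounded current, we write $j_e=f\cdot\psi$, where $-\psi$
is column $e$ of $GD^T$. Then $|\psi|^2=Y_{ee}\le G_0$ and
$\psi\cdot H\psi\le c_+Z_{ee}\le c_+$. For $F=(Dv)_e$, an integration by
parts gives
\begin{align*}
\langle j_e^2F^2\rangle
&=\langle(\psi\cdot H\psi)F^2+2j_eF\,\psi\cdot\nabla F\rangle\\
&\le c_+\langle F^2\rangle+\tfrac12\langle j_e^2F^2\rangle
+2G_0\langle|\nabla F|^2\rangle .
\end{align*}
We sum over the bonds and use $2|j_e|\le1+j_e^2$ and $|DU|^2\le4d|U|^2$.
The result is
\begin{equation}
\cE(v)\le C\|Dv\|^2+CG_0\|U\|^2+\|v\|^2/\ell .
\label{eq:Sbound}
\end{equation}

Since $\cL^*=\cS-\cA$, eqs.~\eqref{eq:Elower}, \eqref{eq:apriori},
\eqref{eq:Abound} and \eqref{eq:Sbound} prove eq.~\eqref{eq:R} with
$R=C(G_0+\ell/N+L^2/\ell)$. The first term of eq.~\eqref{eq:tau} is of
order $L\sqrt N\le\ell+NL^2/\ell$. We conclude that {\it for every solid,
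in every dimension, the electrical rule satisfies eq.~\eqref{eq:decay}
with}
\begin{equation}
\tau\le C\,\big(NG_0+\ell+NL^2/\ell\big).
\label{eq:tauel}
\end{equation}

For $\ell=N$ this is $O(N)$ for $d\ge3$, $O(N\ln N)$ for $d=2$, and
$O(N^2)$ for $d=1$. The expected number of lifts has the same order,
because $\langle j_e^2\rangle\le c_+$. The case $d=1$ extends the order
found in ref.~\cite{EL} to anharmonic chains with many-particle
interactions. For the harmonic lattice $E=|Dx|^2/2$ we have $j=-Dx$ and
$W=0$. Both of our rules then reduce to the usual EC algorithm with added
hops, and eq.~\eqref{eq:tauel} proves for this algorithm the exponent
$z=0$ observed in ref.~\cite{LK}.

\section{Solid with finite-range interactions}

In general, $j$ depends on all particles and is expensive to evaluate. We
now show that the local rule \eqref{eq:new} is almost as fast. The reason
is that its current differs from $j$ only by circulations around short
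loops.

For each possible lift $i\to k$ we fix a lattice path of bounded length
from $i$ to $k$, the same for all translates. Sending each flow
$\phi^0_{ik}$ along its path produces a bond current $j^0$ with
$-D^Tj^0=f$ and with spatial mean $W_\mu$. Each rerouting changes $J$ by a
loop current of strength $\phi^0_{ik}$. Next we introduce a stream tensor,
as in the theory of random walks in divergence-free fields \cite{KT},
\begin{equation*}
\sigma_{\nu\mu}=G\,(D_\nu j^0_\mu-D_\mu j^0_\nu).
\end{equation*}
The matrices $G$, $D_\mu$ and $D_\nu^T$ commute, so that
$\sum_\nu D_\nu^T\sigma_{\nu\mu}=Pj^0_\mu+D_\mu Gf$, or
\begin{equation}
j^0_\mu-W_\mu=j_\mu+\sum_\nu D_\nu^T\sigma_{\nu\mu}.
\label{eq:hodge}
\end{equation}
The left-hand side is the rerouted current of rule \eqref{eq:new}. The
last term is a sum of loop currents around plaquettes, whose strengths are
the entries of $\sigma$.

A loop current $J'$ is antisymmetric and has zero row sums. It contributes
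$\frac12\sum_{ik}g_iJ'_{ik}v_k$ to $g\cdot\cA v$, and this is unchanged when
constants are added to $g$ or $v$. It is thus bounded by $C$ times its
strength times the norms of $Dg$ and $Dv$ on the bonds of the loop. Each
bond lies on a bounded number of loops. If $\Sigma(x)$ denotes the largest
of all rates $\phi_{ik}$ and all entries $|\sigma_{\nu\mu}|$, we obtain
\begin{equation}
|g\cdot(\cA-\cA^\el)v|\le C\,\Sigma(x)\,|Dg|\,|Dv| .
\label{eq:loops}
\end{equation}

Next we show that $\Sigma$ is rarely large. By eq.~\eqref{eq:solid} the
energy is uniformly convex in the norm $|Dx|$. The Bakry--\'Emery criterion
\cite{BGL} then implies that a function $F$ with Lipschitz constant
$\Gamma$ in this norm obeys
\begin{equation}
\begin{gathered}
\mathrm{Var}\,F\le\Gamma^2/c_-,\\
\Prob(|F-\langle F\rangle|>y)\le2\ee^{-c_-y^2/2\Gamma^2}.
\end{gathered}
\label{eq:conc}
\end{equation}
The function $y_1y_2/y_3$ is Lipschitz on $0\le y_1,y_2\le y_3$. Hence each
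$\phi^0_{ik}$ is a Lipschitz function of the $(Dx)_e$ on a bounded number
of bonds near $i$. Summing squares, we see that the entire vectors $\phi^0$
and $j^0$ have Lipschitz constant $C$, and that $W$ has Lipschitz constant
$C/\sqrt N$. Lattice symmetry gives $\langle Dx\rangle=0$, so all rates have
bounded second moments by eq.~\eqref{eq:conc}.

The rows of $GD_\nu$ have norm at most $\sqrt{G_0}$, so each entry of
$\sigma$ has Lipschitz constant $C\sqrt{G_0}$. Its average vanishes because
$\langle j^0_\mu\rangle$ is uniform. We put
$\Sigma_0=\alpha\sqrt{G_0\ln N}$ with a large constant $\alpha$. A union
bound over the $O(N)$ quantities in $\Sigma$ yields
\begin{equation}
\delta\equiv\Prob(\Sigma>\Sigma_0)\le CN^{1-c\alpha^2}.
\label{eq:delta}
\end{equation}

To deal with these rare configurations we use an auxiliary process, which
appears only in the proof. Its rates are
\begin{equation*}
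\tilde\phi=\chi\phi+(1-\chi)\phi^\el,\quad
\chi=\min\big(1,[2-\Sigma/\Sigma_0]^+\big).
\end{equation*}
They are locally Lipschitz and at least $\epsilon$ between neighbors. They
satisfy eq.~\eqref{eq:balance}, which is a linear condition at each $x$.
Moreover, $\chi\Sigma\le2\Sigma_0$ everywhere. By eq.~\eqref{eq:loops}, the
right-hand side of eq.~\eqref{eq:Abound} therefore acquires an additional
term $C\Sigma_0^2Q\|Dg\|^2$, and that of eq.~\eqref{eq:Sbound} a term
$C\Sigma_0\|Dv\|^2$. For $L^2\le\ell\le N$ we get $R\le C\Sigma_0^2$. The
auxiliary process thus obeys eq.~\eqref{eq:decay} with
$\tau=C\alpha^2NG_0\ln N$.

We start the true and the auxiliary process from the same equilibrium
state and let them make the same lifts for as long as possible. They can
separate only while $\Sigma>\Sigma_0$, and then at a rate of at most
$\sum_k(\phi_{ik}+\phi^\el_{ik})$. By stationarity and the Cauchy--Schwarz
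inequality, they separate before time $t$ with probability at most
$Ct\sqrt\delta$. For $|g|\le1$ the two values of $T_tg$ differ by at most
twice the conditional probability of separation. Therefore
\begin{equation*}
\Delta(t)\le\ee^{2-t/\tau}+C\,t^{1/2}\delta^{1/4}.
\end{equation*}
At $t_*=(q\ln N+3)\tau$ the first term is below $N^{-q}/2$. By
eq.~\eqref{eq:delta}, so is the second for all $t\le t_*$, if $\alpha$ is
large enough. For $t>t_*$ we use $\Delta(t)\le\Delta(t_*)$. This completes
the proof of eq.~\eqref{eq:main}.

The proof uses little about the particular form \eqref{eq:old}. It applies
equally to any other solution of the balance equations within each factor
that is a fixed Lipschitz function of the forces $f_{i,M}$. It also covers
factor fields, i.e., the replacement of $W(x)$ in eq.~\eqref{eq:new} by a
constant $W^0$, provided that $|W^0-\langle W\rangle|\le C/L$. The leftover
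uniform current then adds $CL|W-W^0|\,|Dg||Dv|$ to eq.~\eqref{eq:loops},
since $|Pg|\le CL|Dg|$. For $d\ge2$ the quantity $L|W-W^0|$ has bounded
average and bounded Lipschitz constant, so it can be included in $\Sigma$.

\section{Solid under stress}

We turn to lower bounds. Let $y(x)$ be a real linear function, and let
$\psi$ be a fixed vector with $\psi\cdot\nabla y=1$ and
$\psi\cdot H\psi\le C$. For $g=\ee^{\ii\beta y}$, integration by parts gives
$\beta|\langle g\rangle|=|\langle(f\cdot\psi)g\rangle|
\le\langle\psi\cdot H\psi\rangle^{1/2}$. We fix $\beta$ such that
$|\langle g\rangle|\le1/2$. The equilibrium autocorrelation of $g$ then
shows that
\begin{equation}
\Delta(t)\ge\tfrac34-\beta\,\Ex|y(t)-y(0)| .
\label{eq:lower}
\end{equation}

First let $y=(Dx)_e$, with $\psi$ the unit vector at the end point of $e$.
This function changes only while one of two coordinates moves, so
$\Ex|y(t)-y(0)|\le2t/n$. Hence {\it every} solution of
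eq.~\eqref{eq:balance} has $\Delta(t)\ge1/2$ for $t\le cN$. The bound
\eqref{eq:tauel} is therefore optimal for $d\ge3$, and eq.~\eqref{eq:main}
is optimal up to its logarithms.

Now consider the original rule \eqref{eq:old} in a finite-range solid under
stress, $|\langle W_1\rangle|\ge c$ for the direction $a=1$. We assume that
$\phi^0_{ik}+\phi^0_{ki}\ge c$ on all bonds, so that $\cE(g)\ge c\|Dg\|^2$.
(The argument is the same if this is achieved by adding unbiased hops.) For
any square-integrable field $V=PV$ we then have
$|(V,g)|^2\le C\langle V^\dagger GV\rangle\cE(g)$. A standard bound for
additive functionals \cite{KLO} gives\footnote{Solve $(1/t-\cL)h=V$ and take
the scalar product with $h$. This bounds both $\|h\|^2/t$ and $\cE(h)$ by
$C\langle V^\dagger GV\rangle$. Equation \eqref{eq:KV} follows from Dynkin's
formula for $h$, whose martingale has variance $2t\cE(h)/n$.}
\begin{equation}
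\Ex\Big|\int_0^tV\,\mathrm{d}t'\Big|^2
\le\frac{Ct}{N}\,\langle V^\dagger GV\rangle,
\label{eq:KV}
\end{equation}
where $V$ is evaluated along the trajectory.

We follow the amplitude $X=\sum_{ia}\xi_{ia}x_{ia}$ of the longest wave,
$\xi_{ia}=\delta_{a1}\ee^{\ii pi_1}$ with $p=2\pi/L$. Its increment
$X(t)-X(0)$ is the time integral of $\xi$. We define
\begin{align*}
\zeta&=-1/\ell+\textstyle\sum_k\langle\phi^0_{0k}\rangle
(\ee^{\ii pk_1}-1),\\
r_i&=\zeta^{-1}\textstyle\sum_k
\big(\phi^0_{ik}-\langle\phi^0_{ik}\rangle\big)(\xi_k-\xi_i),
\end{align*}
so that $\xi=\cL(\xi/\zeta)-r$. Since $\mathrm{Re}\,\zeta\le-1/\ell$ and
$\mathrm{Im}\,\zeta=p\langle W_1\rangle+O(p^3)$, we have
$|\zeta|\ge c\,(1/\ell+1/L)$.

By Dynkin's formula, the time integral of $\cL(\xi/\zeta)$ consists of
boundary terms of size at most $CL$ and a martingale of variance at most
$Ct(p^2+1/\ell)/|\zeta|^2\le CtL$. The vector $r$ has average zero and
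Lipschitz constant $C$. By eq.~\eqref{eq:conc}, its component along any
unit vector has variance at most $C$. Hence
$\langle r^\dagger Gr\rangle\le CNG_0$, and the spatial mean of $r$ has
variance at most $C/N$. We apply eq.~\eqref{eq:KV} to $Pr$ and the
Cauchy--Schwarz inequality to the spatial mean, which gives
\begin{equation*}
\Ex|X(t)-X(0)|^2\le C\,\big(L^2+tL+tG_0+t^2/N\big).
\end{equation*}
In eq.~\eqref{eq:lower} we choose $y=\mathrm{Re}\,X/(L\sqrt N)$ and
$\psi=2L\,\mathrm{Re}\,\xi/\sqrt N$, for which
$\psi\cdot H\psi\le2c_+\lambda_1L^2\le C$. As $G_0\le CL$, we find that
{\it under these assumptions the original rule obeys}
\begin{equation}
\Delta(t)\ge1/2\quad\text{for }t\le cNL\text{ and all }0<\ell\le\infty .
\label{eq:slow}
\end{equation}

An explicit example with $m=1$ is
\begin{equation}
E=\frac12\sum_e(Dx)_e^2+\sum_i\Psi\Big(\sum_\mu(x_i-x_{i+\mu})\Big),
\label{eq:example}
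\end{equation}
with $\Psi(y)=y+\ln(1+\ee^y)$ and one factor for each term. The second sum
is a three-particle interaction for $d=2$ and a four-particle interaction
for $d=3$. Condition \eqref{eq:solid} holds because $0<\Psi''\le1/4$. The
factor at $i$ lifts to each site $i+\mu$ at the rate $\Psi'>1$, and
$\langle W_\mu\rangle=\langle\Psi'\rangle>1$. Each factor has at most one
positive $f_{i,M}$, so the alternative schemes of ref.~\cite{FQMK} give the
same rates. For $d=3$, all of these need a time of at least $cN^{4/3}$,
whereas rule \eqref{eq:new} with the same factors needs $O(N\ln N)$.

For comparison, a reversible algorithm with bounded single-particle steps
has $\Ex|X(t)-X(0)|^2\le Ct$ after $t$ steps, by the spectral theorem.
Equation \eqref{eq:lower} then gives the familiar lower bound $cNL^2$.

\section{Semiflexible polymers and membranes}

Finally we consider weakly bent polymers ($d=1$) and membranes ($d=2$) with
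periodic boundaries. The $x_{ia}$ are now transverse displacements, and we
replace eq.~\eqref{eq:solid} by
\begin{equation}
c_-\Lambda^2\le H(x)\le c_+\Lambda^2 .
\label{eq:bend}
\end{equation}
The basic example is the bending energy $E=\kappa|\Lambda x|^2/2$, which is
a three-particle interaction for $d=1$. Its electrical current
$j=-\kappa D\Lambda x$ is local, so rule \eqref{eq:el} costs $O(1)$ per lift.

The proof of eq.~\eqref{eq:tauel} changes in two places. Equation
\eqref{eq:apriori} becomes $\|U\|^2+c_-\|\Lambda v\|^2\le Q$, which implies
$\|Dv\|^2\le CL^2Q$, $\|v\|^2\le CL^4Q$ and $\lambda=c_-\lambda_1^2$. The
transpose of eq.~\eqref{eq:product} gives
$\Lambda b=[\eta]\Lambda v-B^T[D\eta]Dv$. As
$\sum_s(D\eta_s)_e^2=Z_{ee}\le1$, eq.~\eqref{eq:bHb} becomes
\begin{equation*}
\sum_sb_s\cdot Hb_s\le2c_+\big(G_0|\Lambda v|^2+d\,|Dv|^2\big).
\end{equation*}
The modes $\eta_a$ still have $\langle(\nabla^*b)^2\rangle\le CQ$, and
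eq.~\eqref{eq:Sbound} remains valid because $H\le4dc_+\Lambda$. We obtain
$R=C(L^2+\ell/N+L^4/\ell)$, and thus eq.~\eqref{eq:decay} holds with
\begin{equation}
\tau\le CNL^2\qquad\text{for }L^2\le\ell\le NL^2 .
\end{equation}

This order is exact. Equation \eqref{eq:KV} with $V=\xi$ gives
$\Ex|X(t)-X(0)|^2\le CtL^2$. With $y=\mathrm{Re}\,X/(L^2\sqrt N)$ and
$\psi=2L^2\,\mathrm{Re}\,\xi/\sqrt N$, eq.~\eqref{eq:lower} shows that
$\Delta(t)\ge1/2$ for $t\le cNL^2$ and every $\ell$. The same choice gives the
lower bound $cNL^4$ for local reversible algorithms. A weakly bent polymer
of $N$ beads thus relaxes in order $N^3$ lifts, whereas local Metropolis
sampling needs at least order $N^5$ moves.

\section{Discussion and Conclusion}

We have shown that many-particle lifting can be arranged so that an EC
algorithm has no critical slowing down in uniformly convex solids in
$d\ge2$, apart from logarithms. The rule \eqref{eq:new} moves one particle
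at a time and adds only a running virial and nearest-neighbor lifts to the
algorithm of ref.~\cite{HMKK}. The mean chain length can lie anywhere
between $L^2$ and $N$. The origin of the gain is visible in
eq.~\eqref{eq:tauel}. Metropolis sampling is limited by the inverse
stiffness $1/\lambda_1$ of the softest mode, whereas our bound involves
only the inverse stiffness $G_0$ averaged over all modes.

The results have definite limits. Convexity and a fixed reference lattice
exclude fluids, hard cores, defects and strongly bent polymers. We bound
decorrelation in equilibrium and convergence from initial densities of
moderate $L^2$ norm. Mixing from the worst initial state can be much slower
\cite{LK}. The added lifts keep the algorithm rejection-free, but they
allow lifts in both directions between two particles. Finally, we have not
estimated the prefactors, so the system size at which the gain sets in has
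to be determined by simulation.

It remains open whether the logarithm in eq.~\eqref{eq:main} is needed for
$d\ge3$. In the proof it comes only from taking the maximum $\Sigma$ over
the whole lattice. It is also open whether $\epsilon$ can be set to zero
when the factor lifts already connect all particles.

\end{document}
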